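\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1.\ }}
\newcommand{\klTree}{{\sc $(k,l)$-Tree}}
\newcommand{\kPath}{{\sc $k$-Path}}
\newcommand{\kIST}{{\sc $k$-IST}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hs}{\mathcal{H}}

\begin{document}

\title{Spotting Trees with Few Leaves in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show three results related to the $O^*(1.657^k2^{l/2})$-time algorithm of Bj\"orklund, Kamat, Kowalik and Zehavi for finding a $k$-vertex subtree with $l$ leaves in an undirected graph. First, a $k$-vertex subtree with \emph{at most} $l$ leaves can be found in $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ time, for every $l$. This is new even for \kPath, where the best previous bound has $(\log k)^{1/4}$ in place of $\sqrt{\log k}$. Second, a $k$-vertex subtree with \emph{exactly} $l$ leaves can be found in $O^*(2^{o(k)}\min\{2^l,3^{k/3},\binom kl\})$ time. This is $O^*(1.443^k)$ for every $l$, and it is subexponential when $\min\{l,k-l\}=o(k)$. Third, this threshold is tight: for no fixed ratio $l/k$ strictly between $0$ and $1$ is there a subexponential algorithm, unless {\sc Clique} is fixed-parameter tractable. The algorithms are randomized and use the tensor contraction theorem from the recent refutation of the Exponential Time Hypothesis.
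\end{abstract}

\section{Introduction}

This paper is about the \klTree\ problem. The input is an undirected $n$-vertex graph $G$, and the question is whether $G$ has a \emph{$(k,l)$-tree}, that is, a subtree with $k$ vertices of which exactly $l$ are leaves. The case $l=2$ is \kPath, and if also $k=n$ it is {\sc Hamiltonian Path}. The problem is also the usual route to {\sc $k$-Internal Spanning Tree} (\kIST), in which one looks for a spanning tree with $k$ or more internal vertices.

All these problems are NP-hard, and we measure running times in terms of $k$, writing $O^*$ to suppress factors polynomial in $n$. Until recently, the Exponential Time Hypothesis (ETH) suggested that only the base of the exponent could be improved. After its refutation, one can hope for time $O^*(2^{o(k)})$.

We show that this hope is justified for \klTree\ when the leaves form a vanishing or an overwhelming fraction of the tree. When both the leaves and the internal vertices form a constant fraction, we show that it fails under a standard assumption, and we lower the base of the exponent instead.

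\subsection{Related Work}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Reference & Problem & Running time, up to $n^{O(1)}$\\ \hline\hline
Daligault~\cite{Dal}, Zehavi~\cite{Zeh} & \klTree & $2^k$\\ \hline
Bj\"orklund et al.~\cite{BKKZ} & \klTree & $1.657^k2^{l/2}$\\ \hline
{\bf This paper} & \klTree & $2^{o(k)}\min\{2^l,3^{k/3},\binom kl\}$\\ \hline\hline
Bj\"orklund et al.~\cite{BHKK} & \kPath & $1.657^k$\\ \hline
Ajaykrishnan et al.~\cite{ALSX} & \kPath & $2^{O(k\log\log k/(\log k)^{1/4})}$\\ \hline
{\bf This paper} & at most $l$ leaves, any $l$ & $2^{O(k\log\log k/(\log k)^{1/2})}$\\ \hline
\end{tabular}
\caption{Randomized algorithms for $k$-vertex subtrees of undirected graphs.}
\label{tab:known}
\end{table}

Table~\ref{tab:known} summarizes the progress. Bj\"orklund, Kamat, Kowalik and Zehavi~\cite{BKKZ} carried the sieving technique of~\cite{Bj,BHKK} over from paths to trees. To our knowledge, the smaller of their bound and $O^*(2^k)$ has remained the best bound for \klTree\ with $l\ge3$. They also solved \kIST\ in $O^*(3.455^k)$ time, which Bj\"orklund, Kaski and Koutis~\cite{BKK} lowered to $O^*(2^k)$. The latter problem has a kernel with $2k$ vertices~\cite{LCCW}, so bounds in terms of $n$ transfer to it.

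In October 2026, OpenAI~\cite{OpenAI}, and independently Anthropic, announced subexponential algorithms for $3$-SAT. Subexponential algorithms for {\sc Hamiltonicity} followed~\cite{ELSX,KKN}. The fastest that we know of, by Koana, Kumabe and Nederlof~\cite{KKN}, takes $2^{O(n(\log\log n)^2/\sqrt{\log n})}$ time. It is deterministic, works for directed graphs, and is based on a container lemma.

The work closest to ours is the \kPath\ algorithm of Ajaykrishnan, Lokshtanov, Saurabh and Xue~\cite{ALSX}. They also show that a subexponential algorithm for {\sc Directed $k$-Path} would imply $\mathrm{FPT}=\mathrm{W[1]}$; see~\cite{Mol,W1} for further results of this kind. A deterministic $O^*(2^{o(k)})$-time algorithm for undirected \kPath\ is reported in~\cite{W1}. Kundu et al.~\cite{KPSXZ} give a subexponential algorithm for finding a \emph{spanning} tree with many leaves.

\subsection{Our Contribution}

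The leaf numbers of the $k$-vertex subtrees of a connected graph form an interval (Lemma~\ref{lem:interval}). So \klTree\ splits into two questions, one about at most $l$ leaves and one about at least $l$ leaves. They behave very differently.

\heading{At Most $l$ Leaves}
We answer the first question in $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ time for all $l$ (Theorem~\ref{th:few}). The overall plan comes from~\cite{ALSX}: decompose the graph around small cores, sparsify the short excursions of the solution from a core, guess the ends of the long ones, and contract a tensor network. We add two ingredients. One is a weighted form of the container lemma of~\cite{KKN}, which lets each excursion pay for its description in proportion to its own length. This turns $(\log k)^{1/4}$ into $(\log k)^{1/2}$. The other deals with branching. A single excursion of a tree may touch the core many times, and we use sparse connectivity certificates to confine almost all of the responsible branching vertices to a small set.

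\heading{At Least $l$ Leaves}
For the second question we guess only the trunk of the tree, which consists of few paths, and find the small subtrees hanging from it in subexponential time. The resulting bound for \klTree\ is $O^*(2^{o(k)}\min\{2^l,3^{k/3},\binom kl\})$ (Theorem~\ref{th:main}). It is exponentially smaller than both earlier bounds for every $l$.

\heading{The Threshold}
One would most like to have time $O^*(2^{o(k)})$ for all $l$. We prove that this is impossible as soon as $\min\{l,k-l\}=\Omega(k)$, unless {\sc Clique} is fixed-parameter tractable (Theorem~\ref{th:lower}). We do not determine the best base of the exponent in that range.

\medskip
Our algorithms rely on two results quoted from recent preprints, Theorems~\ref{th:contract} and~\ref{th:decomp}, which we do not reprove. The lower bound uses neither. Unlike the algorithm of~\cite{BKKZ}, ours need more than polynomial space.

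\subsection{Notation}

Let $G=(V,E)$. We assume that $2\le l<k\le n$ and that $k$ exceeds a suitable constant. Logarithms are binary. We put
\[
\tau=\frac{k\log\log k}{\sqrt{\log k}},\qquad b=\big\lceil\sqrt{\log k}\,\big\rceil,\qquad j=\Big\lfloor\frac{k}{\log^2k}\Big\rfloor .
\]
For $D\subseteq V$, the set $N(D)$ consists of the vertices outside $D$ with a neighbor in $D$. We call $D$ \emph{connected} if it is nonempty and $G[D]$ is connected. For $F\subseteq E$, the set of ends of its edges is $V(F)$. Costs are nonnegative integers, and $c(A)=\sum_{e\in A}c(e)$. A \emph{Monte-Carlo} algorithm has no false positives and succeeds with constant probability. We describe decision algorithms; a tree can be recovered by deleting edges one at a time.

\section{Finding Trees on $k$ Vertices with at Most $l$ Leaves}\label{sec:few}

\subsection{Containers, Separation and Contraction}

We begin with three general tools. The first is a weighted variant of~\cite[Lemma 3.1]{KKN}.

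\begin{lemma}\label{lem:container}
Let $U$ be a set with costs $c$, and let $\F$ be a family of subsets of $U$ of size at most $j$ with $\sum_{A\in\F}2^{-c(A)}<2^{8j}$. In time polynomial in the size of $\F$ and the costs, one can compute sets $C(A)\subseteq U$ for $A\in\F$ such that
\begin{itemize}
\item $\sum_{e\in C(A)}2^{-c(e)}\le257j$ for every $A\in\F$, and
\item if all subsets of $M\subseteq U$ of size at most $j$ belong to $\F$, then $M\subseteq C(A)$ for some $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu(A)=\sum_{A\subseteq B\in\F}2^{-c(B\setminus A)}$, and let $C(A)$ consist of $A$ and all $e\notin A$ with $\nu(A\cup\{e\})\ge\nu(A)/256$. The first claim follows from
\[
\sum_{e\notin A}2^{-c(e)}\nu(A\cup\{e\})=\sum_{A\subseteq B\in\F}|B\setminus A|\,2^{-c(B\setminus A)}\le j\,\nu(A).
\]
For the second, start from $A=\emptyset$ and add an element of $M\setminus C(A)$ to $A$ as long as there is one. Each step divides $\nu(A)$ by more than $256$. After $j$ steps we would have $\nu(A)<1$, although $A\in\F$ implies $\nu(A)\ge1$. So the process stops earlier.
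\end{proof}

The second tool is random separation~\cite{CCC}. For $0\le m\le jb$, let $\Hs_m$ consist of $\lceil3ke^{3j}(k/j)^m\rceil$ independent random subsets of $V$, each containing every vertex independently with probability $j/k$. These families \emph{separate} $W\subseteq V$ if for every $I\subseteq W$ with $|I|\le jb$ some $H\in\Hs_{|I|}$ satisfies $H\cap W=I$.

\begin{lemma}\label{lem:separate}
A fixed set $W$ of at most $2k$ vertices is separated with probability at least $1-2^{-k}$.
\end{lemma}

\begin{proof}
One random set works for $I$ with probability at least $(j/k)^{|I|}(1-j/k)^{2k}\ge(j/k)^{|I|}e^{-3j}$. So all of them fail with probability at most $e^{-3k}$. There are at most $4^k$ sets $I$.
\end{proof}

A \emph{Boolean tensor network} is a bipartite multigraph whose edges are called \emph{wires}. Each vertex has a table, which maps every assignment of bits to its wires to an element of $\mathrm{GF}(2)$. The \emph{value} of the network is the sum, over all assignments of bits to all wires, of the product of the table entries.

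\begin{theorem}[{\cite[Theorem D.1]{OpenAI}, in the form of~\cite[Lemma 3.4]{ALSX}}]\label{th:contract}
The value of a Boolean tensor network with $O(N)$ wires, $O(N)$ vertices, maximum degree at most $\lceil N^{9/10}\rceil$, and an explicit description of length $L$ can be computed in time $(N+L)^{O(1)}2^{O(N/\sqrt{\log N})}$.
\end{theorem}

We use this theorem only through the next lemma. Let $I$ be a set of at most $k^{1.01}$ elements, called \emph{contacts}, with costs satisfying $\sum_{e\in I}2^{-c(e)}=O(k)$. Let $(A_a)$ and $(B_i)$ be two partitions of $I$, each into $O(k^{0.2})$ classes of size $O(k^{0.81})$. Given integer \emph{budgets} $s_{a,i}\ge0$, call a map $\mu:I\to\{0,\dots,7\}$ \emph{affordable} if, for all $a$ and $i$, the contacts in $A_a\cap B_i$ with $\mu\ne0$ have total cost at most $s_{a,i}$.

\begin{lemma}\label{lem:network}
Suppose that the budgets sum to at most $N$, where $k\le N\le k\log k$. Given tables $f_a$ and $g_i$ with values in a field of characteristic two and size $n^{O(1)}$, the sum
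\[
\sum_{\mu\text{ affordable}}\ \prod_af_a(\mu|_{A_a})\prod_ig_i(\mu|_{B_i})
\]
can be computed in time $O^*(2^{O(N/\sqrt{\log k})})$.
\end{lemma}

\begin{proof}
The number of affordable maps on $A_a\cap B_i$ is at most
\[
\min\Big\{8^{|A_a\cap B_i|},\ 2^{s_{a,i}}\prod_{e\in A_a\cap B_i}\big(1+7\cdot2^{-c(e)}\big)\Big\}.
\]
Number these maps, and join $f_a$ to $g_i$ by just enough wires to carry such a number. Invalid numbers give the entry $0$. By the first bound, every table has $O(k^{0.81})$ wires. By the second, there are $N+O(k)$ wires in total.

Let the field have $2^q$ elements. Expanding each of the $z=O(k^{0.2})$ tables in a basis over $\mathrm{GF}(2)$ expresses the sum as a linear combination of the values of $q^z$ Boolean networks. Since $q=O(\log n)$ and $(\ln n)^z\le z!\,n$, we have $q^z\le2^{O(z\log z)}n$. Now apply Theorem~\ref{th:contract}.
\end{proof}

\subsection{The Target Tree and the Layout}

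Deleting a leaf never increases the number of leaves. So it suffices to look for a \emph{solution}, meaning a subtree with at least $k$ vertices and at most $l$ leaves.

Insert the edges of $G$ one at a time, and consider the first graph that contains a solution. Removing the last inserted edge from a solution leaves two trees with at most $l$ leaves each, so each has fewer than $k$ vertices. We run our algorithm on all components of all intermediate graphs. It therefore only has to succeed under the following promise: \emph{$G$ is connected, it has a solution, and every solution has at most $2k$ vertices.} Its running time and its freedom from false positives will not depend on the promise.

Give the edges distinct powers of two as weights. The \emph{target tree} $T^*$ is the lightest among the solutions with the largest number of vertices.

A \emph{layout} of $G$ is a rooted tree of polynomial size. Each node $u$ has an edge set $E_u$, a \emph{bag} $\beta_u\subseteq V$, a \emph{boundary} $\partial_u\subseteq\beta_u$ and a \emph{core} $X_u\subseteq\beta_u$, with the following properties.
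\begin{itemize}
\item[(L1)] At the root, $E_u=E$ and $\partial_u=\emptyset$. Each $E_u$ is partitioned into \emph{parts}: the sets $E_{u'}$ of the children $u'$, and single edges. The \emph{scope} $\partial_p$ of a part $p$ is $\partial_{u'}$ or the pair of ends of the edge, respectively. It is contained in $\beta_u$.
\item[(L2)] If $p$ is a part of $u$, then a vertex of $V(p)\setminus\partial_p$ lies outside $\beta_u$, and all its edges are in $p$.
\item[(L3)] We have $|\partial_u|=O(k^{2/3})$ and $|X_u|\le k$. We are given a tree decomposition of width $O(k^{2/3})$ on the vertex set $\beta_u\setminus X_u$ in which, for every part $p$, some bag contains $\partial_p\setminus X_u$.
\end{itemize}

\begin{theorem}[{\cite[Lemma 4.1]{ALSX}}]\label{th:decomp}
Given a connected graph and $k\ge64$, one can find in polynomial time either a path on $k$ vertices or a layout.
\end{theorem}

In the language of~\cite{ALSX}, the $\beta_u$ are the bags of a tree decomposition, $\partial_u$ is the adhesion, $E_u$ is the edge set of the host, and $X_u$ is the vertex set of the spine. The decomposition in (L3) is that of the torso minus the spine; the scopes are cliques of the torso.

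\subsection{Branching Vertices}

Root $T^*$ at a leaf, and write $T_w$ for the subtree rooted at $w$. At each vertex with children, select a child with the largest subtree, and call the edges to the other children \emph{light}. There are at most $l$ light edges. A light edge from $v$ to its child $w$ is \emph{stray} for a set $X^+$ if $v\notin X^+$ and $vw$ lies on a path of $T^*$ with both ends in $X^+$.

\begin{lemma}\label{lem:stray}
In polynomial time we can find either a solution or the following: a layout, an integer $h$ with $1\le h\le2b$ and $hl\le3k$, and for each core $X$ a set $X^+\supseteq X$ of size at most $k(\log k)^{O(h)}$ for which $T^*$ has $O(k/b)$ stray edges.
\end{lemma}

\begin{proof}
If $l\le k/b$, use Theorem~\ref{th:decomp} with $h=1$ and $X^+=X$. Otherwise put $h=\lceil k/(l-1)\rceil$. Paths on $O(h)$ vertices with prescribed ends can be found in polynomial time by color-coding~\cite{AYZ}.

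\heading{The layout}
Grow a tree from a single vertex by repeatedly attaching a path on $h$ new vertices by one of its ends. If the tree reaches $k$ vertices, it does so within $l-1$ steps, and it is a solution. Otherwise we get stuck with a vertex set $X$ of size less than $k$.

Run depth-first search in each component of $G-X$ from a neighbor of $X$, and give the roots depth $1$. All depths are less than $h$. Moreover, $G-X$ has no path on $2h$ vertices, since we could walk to it from a root and follow its longer half. A single node with bag $V$ and core $X$ is a layout: the root paths of the search forest give the decomposition in (L3).

\heading{The set $X^+$}
We build sparse connectivity certificates, in the spirit of~\cite{NI}. Let $R=b^3$ and $X_0=X$, and let $K_r$ be the set of descendants of $r$ in the search forest, including $r$. Round $i=1,\dots,h$ starts with edgeless multigraphs $M_{i,\ell}$ on $X_{i-1}$, for $1\le\ell<2h$. Its \emph{candidates} are the vertices of depth $i$ that are roots or have a marked parent.

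Consider the candidates $r$ one by one. Suppose that for some $\ell$ and distinct $x,y\in X_{i-1}$ there is an $x$--$y$ path in $G$ with exactly $\ell$ inner vertices, all in $K_r$, while $M_{i,\ell}$ does not yet have $R$ internally disjoint $x$--$y$ paths. Then choose one such path, add an edge $xy$ to $M_{i,\ell}$, call the path the \emph{ear} of this edge, and mark $r$. Let $X_i$ be $X_{i-1}$ together with the vertices marked in round $i$, and let $X^+=X_h$. Note that the ears of round $i$ have pairwise disjoint interiors, which avoid $X_{i-1}$.

Edge multiplicities in $M_{i,\ell}$ are at most $R$. The underlying simple graph has no $(R+1)$-connected subgraph, because the last edge of such a subgraph would not have been added. By Mader's theorem~\cite{Mader}, its average degree is therefore less than $4R$. Hence $|X_i|\le(1+4hR^2)|X_{i-1}|$, which gives the bound on $|X^+|$.

\heading{Counting stray edges}
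The vertices $w$ with $|V(T_w)|>b$ form a subtree of $T^*$ with at most $2k/b$ childless vertices. If it contains a light edge $vw$, it also contains the selected child of $v$. So it contains at most $2k/b$ light edges.

Now let $vw$ be stray with $|V(T_w)|\le b$. Take a path of $T^*$ through $vw$ whose ends $x\in V(T_w)$ and $y\notin V(T_w)$ are its only vertices in $X^+$. It has $\ell\ge1$ inner vertices, one of which is $v$. They lie in one component of $G-X^+$, which is $K_r$ for an unmarked candidate $r$ of some round $i$. All neighbors of $K_r$ belong to $X_{i-1}$. As $r$ was not marked, $M_{i,\ell}$ has $R$ internally disjoint $x$--$y$ paths. Replacing edges by ears gives $R$ such paths in $G$, and at least $R-b$ of them avoid $T_w-x$.

We claim that on each of these, the interior of the first ear meets $T^*$. If not, follow the path from $x$ to its next vertex in $T^*$. This vertex is outside $T_w$, and we have passed at least $\ell$ new vertices. Add this segment to $T^*$ and delete $vw$. The result is a tree in which $v$ still has degree at least two. If $w\ne x$ has become a leaf, delete it, and continue in the same way towards $x$. We stop at $x$ at the latest, whose degree is then the same as in $T^*$. At most $\ell-1$ vertices are deleted and no new leaf remains. So we have a solution larger than $T^*$, a contradiction.

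Thus $x$ is an end of at least $R-b$ ears of round $i$ whose interiors meet $T^*$. Each round has at most $2k$ such ears, so over all rounds there are at most $4kh/(R-b)$ such vertices $x$. Each of them belongs to at most $b$ subtrees $T_w$ of size at most $b$. This leaves at most $4khb/(R-b)=O(k/b)$ further stray edges.
\end{proof}

\subsection{Sparsifying the Edges at a Core}

\begin{lemma}\label{lem:sparse}
Let $X$, $X^+$ and $h$ be as in Lemma~\ref{lem:stray}. In time $O^*(2^{O(\tau)})$ we can list $2^{O(\tau)}$ triples $(S,C,c)$. Here $S\subseteq X$ has size $O(k/b)$, and $C$ is a set of at most $k^{1+o(1)}$ edges with costs satisfying $\sum_{e\in C}2^{-c(e)}\le k$. If $V(T^*)$ is separated, then for some triple the edges of $T^*$ incident with $X\setminus S$ all belong to $C$ and have total cost $O(k\log\log k)$.
\end{lemma}

\begin{proof}
The \emph{anchors} of $T^*$ are its vertices in $X$ and its vertices of degree at least three in $X^+$. Cutting $T^*$ at the anchors partitions its edges into subtrees, called \emph{pieces}, in which anchors occur only as leaves. A piece is \emph{short} if it has at most $b$ edges and one or two anchors.

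Consider a piece with $a\ge3$ anchors, and the minimal subtree connecting them. A vertex of degree $d\ge3$ in this subtree is not an anchor, so it is outside $X^+$. At least $d-2$ of its edges in the subtree are light edges to its children, and these are stray. Summing over such vertices, the piece has at least $a-2$ stray edges. Also, at most $2k/b$ pieces have more than $b$ edges. So only $O(k/b)$ anchors belong to pieces that are not short. We try all subsets $S\subseteq X$ of that size, of which there are $2^{O((k/b)\log b)}=2^{O(\tau)}$. It remains to capture the short pieces.

A \emph{unit} is a subtree $Q$ of $G$ with at most $b$ edges, together with a set $Z_Q\subseteq X^+$ of one or two of its leaves. Its cost is
\[
\gamma\,\big(|E(Q)|+h\,|Z_Q\setminus X|\big),
\]
for an integer $\gamma=\Theta(\log\log k)$ fixed below. Every unit costs $o(\log k)$. The short pieces, with their anchors, form a set $M$ of units. The degrees of the vertices of degree at least three in $T^*$ sum to at most $3l$, so $c(M)\le\gamma(2k+3hl)=O(k\log\log k)$.

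\heading{The family $\F$}
Let $Z\subseteq X^+$ with $1\le|Z|\le2j$. A \emph{$Z$-forest} is a forest in $G$ with no isolated vertices that contains $Z$ and has a vertex of $Z$ in each component. Its \emph{signature} records $Z$, the set of its leaves in $Z$, its number $m$ of edges, its number $m'\le m$ of vertices outside $Z$, and its number of leaves outside $Z$. Note that $|Z|\le2m$.

The components of a $Z$-forest induce a partition $\pi$ of $Z$. As in the rank-based approach~\cite{BCKN}, we associate with $\pi$ a vector $v_\pi$ over $\mathrm{GF}(2)$. It is indexed by the $2$-colorings of $Z$ that give a fixed vertex the first color, and it indicates the colorings that are constant on every class. The product $\langle v_\pi,v_{\pi'}\rangle$ equals $1$ exactly when the join of $\pi$ and $\pi'$ has one class.

For every signature with $m\le jb$ and every $H\in\Hs_{m'}$, consider the $Z$-forests with this signature and with all vertices in $Z\cup H$. Up to isomorphisms fixing $Z$ pointwise, they have $2^{O(m\log k)}$ types. Find the lightest forest of each type by color-coding. Keep those whose vector is not spanned by the vectors of the lighter forests found; there are at most $2^{|Z|}$ of them. Cut each kept forest at $Z$, and if the result is a set of at most $j$ units, put it in $\F$. Finally add $\emptyset$ to $\F$. All this takes time $O^*(2^{O(jb\log k)})\le O^*(2^{O(\tau)})$.

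\heading{Small subsets of $M$ belong to $\F$}
Let $F$ be the union of between $1$ and $j$ short pieces, and let $Z$ be the set of their anchors. Choose $H$ with $H\cap V(T^*)=V(F)\setminus Z$. Deleting the edges of $F$ and the vertices of $V(F)\setminus Z$ from $T^*$ leaves a forest, which induces a partition $\pi'$ of $Z$. The vector of $F$ has product $1$ with $v_{\pi'}$.

If $F$ is not kept, its vector is a sum of vectors of lighter forests with the same signature inside $Z\cup H$. One of them, $F'$, also has product $1$ with $v_{\pi'}$. Replace $F$ by $F'$ in $T^*$. The result is connected, has as many vertices as $T^*$, and has no more edges, so it is a tree. By the signature it has as many leaves as $T^*$. It is lighter than $T^*$, a contradiction.

\heading{The containers}
We use $\binom Nr\le N^r/r!\le e^j(N/j)^r$. Fix $m$ and $p=|Z\setminus X|$. There are at most $(2m+1)e^j(k/j)^{2m}$ choices of $Z\cap X$, at most $e^j(|X^+|/j)^p$ choices of $Z\setminus X$, and $O(ke^{3j}(k/j)^m)$ choices of $H$. The rest of the signature and the choice of a kept forest contribute a factor $16^mk^{O(1)}$. Hence we keep at most
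\[
k^{O(1)}e^{5j}(\log k)^{O(m+hp)}
\]
forests with these parameters. Each yields a set of cost at least $\gamma(m+hp)$. For a suitable $\gamma=\Theta(\log\log k)$ we get $\sum_{A\in\F}2^{-c(A)}\le k^{O(1)}e^{5j}<2^{8j}$. In particular, $|\F|\le2^{O(\tau)}$.

Apply Lemma~\ref{lem:container}. For each resulting set of units, let $C$ consist of the edges of its units $Q$ that are incident with $Z_Q$. Give each such edge the least cost of a unit that contributes it. A unit contributes at most two edges, so $\sum_{e\in C}2^{-c(e)}\le514j\le k$. As all costs are $o(\log k)$, we have $|C|\le k^{1+o(1)}$. For the right $S$ and a set containing $M$, the edges of $T^*$ at $X\setminus S$ belong to $C$ and cost at most $2c(M)$.
\end{proof}

\subsection{The Polynomial}

We work in characteristic two and enforce connectivity by Cut\&Count~\cite{CNP}. Fix a vertex $\rho$. We use indeterminates $y_1,y_2,y_3$, and two indeterminates $x_{vw},x_{wv}$ for each edge $vw$. There are seven \emph{states}: an idle state $\bot$, and the pairs of a color in $\{0,1\}$ and a type in $\{\mathrm{in},\mathrm{out},\mathrm{both}\}$.

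For a vertex $v$ and a state $s\ne\bot$, let $\phi_v(s)=y_2$ if $s$ has type both, and $\phi_v(s)=y_2(1+y_3)$ otherwise. As an exception, $\phi_\rho(s)=0$ if $s$ has color $1$. Define $\phi_v(\bot)$ so that $\sum_s\phi_v(s)=1$. Let $\chi(s,s')=1$ if $s$ and $s'$ are non-idle states of the same color, $s$ has type out or both, and $s'$ has type in or both. Otherwise let $\chi(s,s')=0$.

For $F\subseteq E$ and an assignment $\sigma$ of states to a set $\partial\subseteq V$, put
\[
W(F,\sigma)=\sum_{\sigma'}\ \prod_{v\in V\setminus\partial}\phi_v(\sigma'_v)\prod_{vw\in F}y_1\big(x_{vw}\chi(\sigma'_v,\sigma'_w)+x_{wv}\chi(\sigma'_w,\sigma'_v)\big),
\]
where $\sigma'$ ranges over the extensions of $\sigma$ to $V$. Vertices outside $V(F)$ contribute a factor $1$. So $W(F,\sigma)$ depends only on the states in $\partial\cap V(F)$, and it vanishes if one of them is idle. We write $W(F)$ when $\partial=\emptyset$.

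\begin{lemma}\label{lem:poly}
Let $F\ne\emptyset$. If $(V(F),F)$ is connected and contains $\rho$, then
\[
W(F)=y_1^{|F|}\,y_2^{|V(F)|}\sum_{\vec F}y_3^{\,\mathrm{end}(\vec F)}\prod_{(v,w)\in\vec F}x_{vw},
\]
where $\vec F$ ranges over the orientations of $F$ and $\mathrm{end}(\vec F)$ counts sources and sinks. Otherwise $W(F)=0$.
\end{lemma}

\begin{proof}
Expanding the product over edges selects an orientation. Colors must be constant on components, and each component without $\rho$ contributes a factor $2=0$. A vertex with both incoming and outgoing arcs must have type both, and contributes $y_2$. A source or a sink has two possible types, and contributes $y_2+y_2(1+y_3)=y_2y_3$.
\end{proof}

We cannot afford to sum $W(F)$ over all $F$. We sum over a family that contains $E(T^*)$, defined as follows.

Fix a node $u$ of the layout with core $X$, and a triple $(S,C,c)$ from its list. A \emph{contact} is a pair $(x,p)$, where $p$ is a part of $u$ and $x\in X$ is an end of an edge in $C\cap p$. Its cost is the least cost of such an edge. There are at most $2|C|\le k^{1.01}$ contacts, and the sum of $2^{-c}$ over them is at most $2k$.

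Assign each part $p$ to a bag of the decomposition in (L3) that contains $\partial_p\setminus X$. Weigh each bag by the number of contacts of its parts. By repeatedly removing a deepest bag whose remaining subtree weighs more than $k^{0.81}$, we remove at most $k^{0.2}$ bags and leave subtrees of weight at most $k^{0.81}$. Let $S'$ consist of $S$, the boundary $\partial_u$, the vertices of the removed bags, and the vertices of $X$ with more than $k^{0.81}$ contacts. Then $|S'|=O(k/b)$. Put $X'=X\setminus S'$, and discard the contacts whose vertex is not in $X'$.

The parts assigned to one remaining subtree form a group, and each part assigned to a removed bag forms a group by itself. Every group has $O(k^{0.81})$ contacts, and scopes from different groups meet only within $X\cup S'$. Merge the groups greedily into $O(k^{0.2})$ \emph{clusters}, and the vertices of $X'$ into $O(k^{0.2})$ \emph{blocks}, each with $O(k^{0.81})$ contacts. This gives two partitions $(A_a)$ and $(B_i)$ of the contacts.

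A \emph{guess} at $u$ is a triple together with budgets $s_{a,i}$ of sum $O(k\log\log k)$. There are $2^{O(\tau)}$ guesses. A set $F\subseteq E_u$ \emph{uses} a pair $(x,p)$ if $x\in X'\cap V(F\cap p)$. The guess \emph{admits} $F$ if all pairs used by $F$ are contacts and those in $A_a\cap B_i$ cost at most $s_{a,i}$ in total, for all $a,i$. By Lemma~\ref{lem:sparse}, if $V(T^*)$ is separated, then at every node $u$ some guess admits $E(T^*)\cap E_u$.

Introduce an indeterminate $\zeta_{u,g}$ for each guess $g$ at $u$. Put $\xi_p\equiv1$ for parts that are single edges, identify the other parts with the children, and define
\[
\xi_u(F)=\Big(\sum_{g\text{ admits }F}\zeta_{u,g}\Big)\prod_p\xi_p(F\cap p),\qquad
P_u(\sigma)=\sum_{F\subseteq E_u}\xi_u(F)\,W(F,\sigma),
\]
where $\sigma$ assigns states to $\partial_u$. Define $P_p$ for a single edge by the same formula. Our polynomial $P$ is $P_u$ at the root.

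\subsection{Evaluating the Polynomial}

\begin{lemma}\label{lem:eval}
At a given point of a field of characteristic two and size $n^{O(1)}$, the polynomial $P$ can be evaluated in time $O^*(2^{O(\tau)})$.
\end{lemma}

\begin{proof}
We compute all values $P_u(\sigma)$ bottom-up. Fix $u$, $\sigma$ and a guess $g$. For a part $p$ and $J\subseteq\partial_p\cap X'$, let $P_p^J$ be the portion of the sum $P_p$ coming from the sets $F$ with $V(F)\cap X'=J$. It does not depend on the states of $X'\setminus J$. Making the vertices of $X'\setminus J'$ idle in $P_p$ leaves exactly the terms with $V(F)\cap X'\subseteq J'$. So $P_p^J$ is obtained from the table $P_p$ by inclusion--exclusion over $J'\subseteq J$.

By (L2), the coefficient of $\zeta_{u,g}$ in $P_u(\sigma)$ is
\begin{equation}\label{eq:node}
\sum_{\sigma'}\ \prod_{v\in\beta_u\setminus\partial_u}\phi_v(\sigma'_v)\ \sum_{(J_p)}\ \prod_pP_p^{J_p}(\sigma'|_{\partial_p}).
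\end{equation}
Here $\sigma'$ extends $\sigma$ to $\beta_u$, and $(J_p)$ ranges over the families for which the pairs $(x,p)$ with $x\in J_p$ are contacts and respect the budgets.

Enumerate the $7^{O(k/b)}$ assignments of states to $S'\setminus\partial_u$, and take their factors $\phi_v$ out of the sum. Number the states from $1$ to $7$. Let $\mu(x,p)$ be the state of $x$ if $x\in J_p$, and $0$ otherwise. We express what remains of~\eqref{eq:node} as a sum over affordable maps $\mu$.

The table $g_i$ of a block is a product over its vertices $x$. The factor for $x$ is $1$ if all its contacts are zero, $\phi_x(s)$ if its nonzero contacts all equal $s$, and $0$ if two of them disagree.

For a cluster, $\mu|_{A_a}$ specifies $J_p$ and the states on $J_p$ for each of its parts $p$. The other vertices of its scopes outside $X\cup S'$ occur in no other cluster. The entry of $f_a$ is the sum, over the states of these vertices, of the product of their factors $\phi_v$ and the values $P_p^{J_p}$. By (L3), each factor depends on one bag of a tree decomposition of width $O(k^{2/3})$. Dynamic programming therefore computes the entry in time $O^*(2^{O(k^{2/3})})$.

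Vertices of $\beta_u\setminus(X\cup S')$ that lie in no scope contribute $1$. So the sum in Lemma~\ref{lem:network} is the required one, and the lemma applies with $N=O(k\log\log k)$.
\end{proof}

\begin{theorem}\label{th:few}
For every $l$, there is a Monte-Carlo algorithm that detects a subtree with $k$ vertices and at most $l$ leaves in time $O^*(2^{O(k\log\log k/\sqrt{\log k})})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:stray}, sample the families $\Hs_m$ once, and apply Lemma~\ref{lem:sparse} at every node. For each choice of $\rho$, substitute random field elements for the indeterminates $x$ and $\zeta$. Recover $P$ as a polynomial in $y_1,y_2,y_3$ by interpolation, using Lemma~\ref{lem:eval} polynomially many times. Answer yes if some monomial $y_1^{t-1}y_2^ty_3^{l'}$ with $t\ge k$ and $l'\le l$ has a nonzero coefficient.

By Lemma~\ref{lem:poly}, such a monomial comes from a tree on $t$ vertices. Every leaf is a source or a sink, so this tree is a solution.

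Conversely, suppose that the promise holds, $V(T^*)$ is separated and $\rho\in V(T^*)$. Then $\xi_u(E(T^*))\ne0$ at the root $u$. Orient $T^*$ towards a leaf, so that its sources and sinks are exactly its leaves. Distinct oriented edge sets give distinct monomials in $x$. Hence one of the tested coefficients is a nonzero polynomial in $x$ and $\zeta$, of degree $n^{O(1)}$. In a large enough field, Lemma~\ref{lem:separate} and the Schwartz--Zippel lemma~\cite{Sch,Zip} give constant success probability.
\end{proof}

\section{Finding Trees on $k$ Vertices with at Least $l$ Leaves}\label{sec:many}

In this section $G$ is connected. A \emph{witness} is a connected set $D$ with $|D|\le k-l$ and $|N(D)|\ge l$. The internal vertices of a $k$-vertex subtree with at least $l$ leaves form a witness. Conversely, a spanning tree of a witness with $l$ neighbors attached extends to such a subtree, because adding a leaf never decreases the number of leaves.

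\subsection{Branching}

The following is the standard enumeration of connected sets; compare~\cite{FV,KLR}.

\begin{lemma}\label{lem:branch}
A witness can be found, if there is one, in deterministic time $O^*(\binom kl)$.
\end{lemma}

\begin{proof}
Start with $D$ equal to a single vertex, trying all vertices. Repeatedly take an undecided vertex of $N(D)$, and either add it to $D$ or exclude it forever. Stop when $D$ is a witness, $|D|>k-l$, or no undecided neighbor is left. The branch that follows a fixed witness succeeds. Excluded vertices stay in $N(D)$, so a branch has at most $l$ exclusions and at most $k-l$ additions.
\end{proof}

\subsection{Packing Small Trees}

Let $d=\lceil(\log k)^{1/4}\rceil$ and $\tau'=k\log\log k/(\log k)^{1/4}$.

\begin{lemma}\label{lem:pack}
Suppose that we are given $k^{O(d)}$ nonempty subsets of $V$, each of size at most $d$ and with a value in $\{0,\dots,d\}$, and an integer $m\le k$. There is a Monte-Carlo algorithm that decides in time $O^*(2^{O(\tau')})$ whether some pairwise disjoint sets among them have total size $m$ and total value at least $l$.
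\end{lemma}

\begin{proof}
Give the sets distinct powers of two as weights, and let $M$ be the lightest such packing. For every size $m'\le jd$, every value $v\le jd$ and every $H\in\Hs_{m'}$, find the lightest packing of at most $j$ sets inside $H$ with total size $m'$ and total value $v$. Exhaustive search does this in time $O^*(k^{O(dj)})$. Let $\F$ consist of these packings.

Suppose that $\bigcup M$ is separated. Then every $A\subseteq M$ with $|A|\le j$ belongs to $\F$. Indeed, for $H$ with $H\cap\bigcup M=\bigcup A$, a lighter packing inside $H$ could replace $A$ in $M$.

Give a set $Q$ the cost $\gamma|Q|$, where $\gamma=\lceil\log(k/j)\rceil$. Then $\sum_{A\in\F}2^{-c(A)}\le k^{O(1)}e^{3j}<2^{8j}$. By Lemma~\ref{lem:container}, we may try $2^{O(\tau')}$ subfamilies $\mathcal C$, one of which contains $M$. The contacts are the pairs $(Q,x)$ with $x\in Q\in\mathcal C$, at cost $\gamma|Q|$. The sum of $2^{-c}$ over them is at most $257jd\le k$, and so there are at most $k^{1+o(1)}$ of them.

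At most $k^{0.2}$ vertices have more than $k^{0.81}$ contacts. Guess the members of $M$ that contain such vertices, and adjust the required size and value. Delete all sets that meet a guessed set or contain such a vertex. Group the remaining contacts by their sets into classes $A_a$, and by their vertices into classes $B_i$, as Lemma~\ref{lem:network} requires.

Introduce an indeterminate $x_Q$ for each set. If $\mu|_{A_a}$ is the indicator function of all contacts of some subfamily, let $f_a$ be the product of $x_Qy_1^{|Q|}y_2^{\mathrm{value}(Q)}$ over that subfamily. Otherwise let $f_a=0$. Let $g_i=1$ if no vertex has two nonzero contacts in $B_i$, and $g_i=0$ otherwise. The resulting sum has one distinct monomial for each affordable packing. The contacts of $M$ cost at most $\gamma dk$, so we try all budgets with sum at most $N=\gamma dk$. Substitute random values for the $x_Q$ and interpolate in $y_1,y_2$. By Lemma~\ref{lem:network}, each evaluation takes time $O^*(2^{O(\tau')})$.
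\end{proof}

\subsection{Guessing the Trunk}

\begin{theorem}\label{th:many}
There is a Monte-Carlo algorithm that detects a subtree with $k$ vertices and at least $l$ leaves in time $O^*(2^{O(\tau')}\min\{2^l,3^{k/3}\})$.
\end{theorem}

\begin{proof}
A vertex of degree at least $l$ is a witness, so assume that all degrees are less than $l$. A \emph{trial} from a vertex $\rho$ starts with $D=\emptyset$ and a queue containing $\rho$, which counts as discovered. It repeats the following steps.
\begin{enumerate}
\item Move the first vertex $v$ of the queue to $D$. Its undiscovered neighbors are called \emph{new} and become discovered. Let $n_v$ be their number.
\item If $|D|>k-l$, give up. Otherwise, if $|N(D)|\ge l$, answer yes.
\item If $n_v\ge1$, then with probability $1/d$ select nothing. Otherwise select one new neighbor uniformly at random, and each of the others independently with probability $1/d$. Append the selected vertices to the queue in a fixed order of $V$.
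\end{enumerate}
When the queue is empty, list the subtrees of $G-D$ that have at most $d$ vertices and are rooted in $N(D)$. There are $k^{O(d)}$ of them. Give each of their vertex sets, as its value, the largest number of childless vertices of such a tree on it. Apply Lemma~\ref{lem:pack} with $m=k-|D|$. A packing attaches to a spanning tree of $G[D]$ to give a $k$-vertex tree with at least $l$ leaves. So a positive answer is always correct.

Suppose now that $T_0$ is a $k$-vertex subtree with at least $l$ leaves, and let $\rho$ be one of its internal vertices. Run breadth-first search in $G[V(T_0)]$ from $\rho$, with the same order of $V$, scanning only the internal vertices of $T_0$. It produces a tree $T$ on $V(T_0)$ with at least $l$ childless vertices. The \emph{trunk} consists of the vertices whose subtree in $T$ has more than $d$ vertices. It has at most $k-l$ vertices. At most $k/d$ of them are \emph{tips}, meaning that they have no child in the trunk. The trunk children beyond the first at each vertex therefore number at most $k/d$ in total.

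Call a trial \emph{correct} if it always selects exactly the trunk children of $v$. Such a selection is always possible. Indeed, the trial then processes the trunk in the order of the search that defined $T$. In that search, the parent of a vertex is its first scanned neighbor, so every trunk child of $v$ is new at $v$. A correct trial either answers yes in Step~2 or ends with $D$ equal to the trunk. In the latter case, the components of $T-D$ form a packing as required.

Let $D_1$ be the set of vertices for which the correct trial reaches Step~3. Then $|D_1|\le k-l$ and $|N(D_1)|<l$, and
\begin{equation}\label{eq:new}
\sum_{v\in D_1}n_v=|D_1|+|N(D_1)|-1<k .
\end{equation}
Let $\Pi$ be the product of the nonzero numbers $n_v$ over $v\in D_1$. A trial is correct with probability at least
\[
d^{-2k/d}\,(1-1/d)^{2k}\,/\,\Pi=2^{-O(\tau')}/\,\Pi .
\]
Since $r\le3^{r/3}$ for positive integers $r$, inequality~\eqref{eq:new} gives $\Pi\le3^{k/3}$. It also gives $\sum_{v\in D_1}(n_v-1)<l$. Only tips can have $n_v=0$, so $r\le2^{r-1}$ yields $\Pi\le2^{l+k/d}$. Hence $2^{O(\tau')}\min\{2^l,3^{k/3}\}$ trials from each vertex suffice.
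\end{proof}

\section{Finding Trees on $k$ Vertices with Exactly $l$ Leaves}

Schuster~\cite{Schuster} proved that the leaf numbers of the spanning trees of a connected graph form an interval of integers. We need the same for smaller subtrees.

\begin{lemma}\label{lem:interval}
The leaf numbers of the $k$-vertex subtrees of a connected graph form an interval of integers.
\end{lemma}

\begin{proof}
For a connected $k$-set $S$, let $\Lambda(S)$ be the interval of leaf numbers of spanning trees of $G[S]$. Call two connected $k$-sets $S,S'$ \emph{close} if $S\cap S'$ is connected and has $k-1$ vertices. A spanning tree of $G[S\cap S']$ with $a$ leaves extends to spanning trees of both sets, each with $a$ or $a+1$ leaves. So $\Lambda(S)\cup\Lambda(S')$ is an interval.

It remains to link any two connected $k$-sets $S$ and $S^*$ by a chain of close sets. Let $Q\subsetneq S$ be connected and let $v\in N(Q)\setminus S$. A spanning tree of $G[Q]$ extends to one of $G[S]$, which has a leaf $w\notin Q$. Exchanging $w$ for $v$ gives a set close to $S$ that contains $Q\cup\{v\}$. Applying this to single vertices $Q$ along a path, we reach a set that meets $S^*$. We then grow a connected common subset $Q$ one vertex at a time until $Q=S^*$.
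\end{proof}

\begin{theorem}\label{th:main}
There are Monte-Carlo algorithms for \klTree\ with running times
\[
O^*\Big(2^{O(k\log\log k/\sqrt{\log k})}\binom kl\Big)
\quad\text{and}\quad
O^*\Big(2^{O(k\log\log k/(\log k)^{1/4})}\min\{2^l,3^{k/3}\}\Big).
\]
In particular, the problem can be solved in time $O^*(1.443^k)$ for every $l$, and in time $O^*(2^{o(k)})$ whenever $\min\{l,k-l\}=o(k)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:interval}, $G$ has a $(k,l)$-tree if and only if some component has both a $k$-vertex subtree with at most $l$ leaves and one with at least $l$ leaves. Test the first condition by Theorem~\ref{th:few}, and the second by Lemma~\ref{lem:branch} or Theorem~\ref{th:many}.
\end{proof}

\section{A Lower Bound}\label{sec:lower}

We reduce from the W[1]-complete problem {\sc Multicolored Clique}. Its input is an $n$-vertex graph with vertex classes $V_1,\dots,V_\kappa$, and it asks for a clique with one vertex in each class.

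\subsection{Rainbow Paths}

A \emph{layered graph} has its nodes partitioned into layers $1,\dots,s$, with edges only between consecutive layers. The first layer is a single \emph{source} and the last is a single \emph{sink}. Given a coloring of the nodes, a \emph{rainbow path} has one node in each layer and no repeated color. The idea of comparing choices along binary trees in the next lemma is that of the reduction for {\sc Directed $k$-Path} in~\cite{ALSX}.

\begin{lemma}\label{lem:rainbow}
{\sc Multicolored Clique} reduces in polynomial time to finding a rainbow path in a layered graph with $s=\Theta(\kappa^2\log n)$ layers, maximum degree three, and at most two nodes of each color.
\end{lemma}

\begin{proof}
Name the vertices by binary strings of length $r=\lceil\log n\rceil$. We may assume that any two classes are joined by an edge. For $i<i'$, consider the edges between $x\in V_i$ and $y\in V_{i'}$. Build the trie of the strings $xy$ and the trie of the strings $yx$, and identify the two leaves of each edge. Layer this gadget from the first root to the second. A path through its layers selects an edge. It spells $x$ in levels $1,\dots,r$ of the first trie, and $y$ in levels $1,\dots,r$ of the second. Call these sets of levels \emph{ports} of the classes $i$ and $i'$.

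Chain the gadgets by edges. Split every node into two adjacent copies in consecutive layers; the first takes the backward edges and the second the forward edges. Order the ports of each class. For two consecutive ports, a string $w$ of length less than $r$ and a bit $a$, give a common color to the second copy of $wa$ in the earlier port and the first copy of $w\bar a$ in the later port, if both exist. Here $\bar a=1-a$. Every other node gets its own color.

If two consecutive ports spell different strings, a color repeats at their first difference. If they spell the same string, they share no color. So a path through the layers is rainbow exactly when the selected edges form a clique.
\end{proof}

\subsection{From Colors to Leaves}

\begin{theorem}\label{th:lower}
Let $\delta>0$, and let $l(k)$ be computable in time $k^{O(1)}$ with $\delta k\le l(k)\le(1-\delta)k$ for all large $k$. Let $f$ be computable, nondecreasing and unbounded. If \klTree\ with $l=l(k)$ has a deterministic $O^*(2^{k/f(k)})$-time algorithm, then $\mathrm{FPT}=\mathrm{W[1]}$. If it has such a Monte-Carlo algorithm, then {\sc Multicolored Clique} has a Monte-Carlo FPT algorithm.
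\end{theorem}

\begin{proof}
Take the layered graph of Lemma~\ref{lem:rainbow}. Put $q=\lceil20/\delta\rceil$, $k=\lceil10qs/\delta\rceil$, $l=l(k)$ and $q_0=k-l-1-3qs$, so that $q_0\ge q$. We may assume that $k$ is large.

Form a \emph{skeleton} with edge lengths as follows. The edges of the layered graph have length $q$. For each color, add a \emph{color vertex}, joined to the nodes of that color by edges of length $2q$. Add a \emph{hub} $\alpha$, joined to the source by an edge of length $q_0$, and a hub $\omega$, joined to the sink by an edge of length $q$.

To obtain $G$, replace each edge by a path of its length. Then attach pendant vertices so that nodes have degree $4$, color vertices have degree $7$, and the degrees of the hubs differ by at most one and satisfy $(\deg\alpha-2)+(\deg\omega-2)=l-2-7s$.

Given a rainbow path, take it together with both hubs and the $s$ edges from its nodes to their color vertices. In $G$ this is a tree on $1+q_0+3qs=k-l$ vertices. It is induced, and no outside vertex has two neighbors in it. Attaching all its neighbors gives a tree with $k-l$ internal vertices and $2+(l-2-7s)+2s+5s=l$ leaves.

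Conversely, let $T$ be a $(k,l)$-tree in $G$. The skeleton vertices that are internal in $T$ span a subtree $T'$ of the skeleton of total length at most $k-l-1$. Counting leaves by degrees gives
\begin{equation}\label{eq:prize}
l\le2+\sum_{v\in V(T')}(\deg_Gv-2).
\end{equation}
The tree $T'$ has at most $1+k/q$ vertices. If it missed a hub, we would get $l\le2+l/2+5(1+k/q)\le l/2+7+\delta k/4$. This is impossible, since $l\ge\delta k\ge200$.

So $T'$ contains both hubs. Root it at $\alpha$. Let it have $a$ nodes and $a'$ color vertices, and let $\nu$ of its nodes have a color vertex as parent. Its length is $q_0+q(a+2a'+\nu)$, so $a+2a'+\nu\le3s$. The parent of a color vertex is a node of that color, so $a'\le a$. By~\eqref{eq:prize},
\[
7s\le2a+5a'=\tfrac73(a+2a')-\tfrac13(a-a')\le7s-\tfrac73\nu-\tfrac13(a-a').
\]
Hence $\nu=0$ and $a=a'=s$. As $\nu=0$, the path of $T'$ from the source to the sink avoids the color vertices. It therefore visits every layer and consists of all $s$ nodes of $T'$. These nodes are the parents of $s$ distinct color vertices, so the path is rainbow.

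The graph $G$ has polynomial size, and $\log n\le k=O(\kappa^2\log n)$. If $f(k)\ge\kappa^2$, the assumed algorithm runs in polynomial time. Otherwise $k$, and hence $n$, is bounded by a computable function of $\kappa$, and we use brute force.
\end{proof}

\section{Corollaries}

\subsection{Paths}

Theorem~\ref{th:few} with $l=2$ improves the bound of~\cite{ALSX}. With $k=n$ it also saves a factor $\log\log n$ in the exponent of~\cite{KKN}, although only for undirected graphs and with randomization.

\begin{corollary}
In undirected graphs, there are Monte-Carlo algorithms for \kPath\ in time $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ and for {\sc Hamiltonian Path} in time $2^{O(n\log\log n/\sqrt{\log n})}$.
\end{corollary}

\subsection{Spanning Trees with Many Internal Vertices}

A connected graph has a spanning tree with at least $k$ internal vertices if and only if, for some $l\le k$, it has a subtree with $k+l$ vertices and at most $l$ leaves~\cite[Section 3]{BKKZ}. Theorem~\ref{th:few} applies to each of these values of $l$.

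\begin{corollary}
There is a Monte-Carlo algorithm for \kIST\ that runs in time $O^*(2^{O(k\log\log k/\sqrt{\log k})})$.
\end{corollary}

\end{document}
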